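\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\js}{\langle\sigma\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp local energy decay as a boundary crosses a trapped set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation on a warped product with one neck and a
Dirichlet or Neumann boundary. We determine the best constant in the
local energy estimate, up to a factor that is independent of both the
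angular frequency and the position of the boundary. This resolves the
bifurcation found by Datchev, Metcalfe, Shapiro, and Tohaneanu at every
scale. Once the boundary has crossed the neck, we replace their
logarithmic lower bound on the decay rate by a two term asymptotic
formula with explicit coefficients.
\end{abstract}

\maketitle

\section{Introduction}

We give a quantitative description of what happens to local energy decay
when a reflecting boundary is moved across a trapped set. Datchev,
Metcalfe, Shapiro, and Tohaneanu \cite{DMST} found an example in which
such a motion turns a lossless estimate into decay that is no better
than logarithmic. Here we compute the loss throughout the transition, as
well as the rate of decay beyond it.

The local energy norms that we use are
\[
\|u\|_{LE}=\sup_{j\ge0}2^{-j/2}\|u\|_{L^2L^2(\R_+\times\{\la x\ra\approx2^j\})},
\qquad \|u\|_{LE^1}=\|(\partial u,\la x\ra^{-1}u)\|_{LE},
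\]
\[
\|F\|_{LE^*}=\sum_{j\ge0}2^{j/2}\|F\|_{L^2L^2(\R_+\times\{\la x\ra\approx2^j\})},
\]
where $\partial u$ is the space-time gradient. For a free wave on
Minkowski space, $\|u\|_{LE^1}^2$ is bounded by the energy; \cite{MST}
contains general results of this type and their history. A trapped ray
makes such a bound impossible \cite{Ralston}, and costs at least a
logarithm of the frequency \cite{BBR}. A logarithmic loss is enough on
Schwarzschild space-times \cite{MMTT}, whereas degenerate unstable
trapping costs a power \cite{CW,Chr,BCMP}. Uniform decay at a
logarithmic rate holds very generally \cite{Burq,Mos}, and stable
trapping prevents any faster rate \cite{HS,Keir}. These last results
identify the order of decay but not its coefficient.

Let $(Y,\g_Y)$ be a closed connected Riemannian manifold of dimension
$n\ge2$, and let $M_{x_0}=[x_0,\infty)\times Y$ have the metric
$\g=dx^2+a(x)^2\g_Y$, where $0<a\in C^\infty(\R)$. We put
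\[
W=a^{-2},\qquad \beta=\frac{na'}{2a},\qquad V_0=\beta'+\beta^2,
\]
and assume that there is a single neck and a conic end:
\begin{itemize}
\item[(A1)] For some integer $m\ge1$, $a'(x)/x^{2m-1}$ extends to a smooth
positive function on $\R$.
\item[(A2)] On some half line $[x_\infty,\infty)$, $x_\infty\ge1$, we have
$a'\asymp1$ and $V_0\ge0$, and both $x^{3/2}W$ and $x^{3/2}V_0$ are
nonincreasing.
\end{itemize}
These conditions hold for the example of \cite{DMST}, which is
\begin{equation}\label{model}
Y=\mathbb S^2,\qquad a(x)=(1+x^{2m})^{1/2m}.
\end{equation}
We consider
\begin{equation}\label{bvp}
(\partial_t^2-\Delta_\g)u=F,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
with either $u=0$ or $\partial_xu=0$ on $x=x_0$. The energy is
$E[u](t)=\frac12\int|\partial u|^2\,dV$, and $E_R[u](t)$ is the same
integral over $\{x\le R\}$. Norms on $M_{x_0}$ refer to the Riemannian
volume $dV$.

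For \eqref{model} with Dirichlet conditions, it is proved in \cite{DMST}
that the lossless estimate holds for each fixed $x_0>0$, and that for each
fixed $x_0<0$ it fails with any finite loss of regularity. Our first
result gives the optimal loss as a function of $x_0$ and of the angular
frequency $\sigma$, by which we mean an eigenvalue of $\sqrt{-\Delta_Y}$.

The loss has two parts. The first measures the time needed to leave the
neck. For $\sigma\ge1$, let
\[
\delta=\sigma^{-\frac1{m+1}},\qquad r=\max(x_0,\delta),\qquad
T=\begin{cases}\log(2+1/r),&m=1,\\ r^{1-m},&m\ge2.\end{cases}
\]
The second measures the time needed to tunnel through it. For $x_0<0$,
define $x_1>0$ by $a(x_1)=a(x_0)$, and let $\kappa=W'(x_0)>0$ and
\[
S=\int_{x_0}^{x_1}\bigl(W(x)-W(x_0)\bigr)^{1/2}dx,\qquad
J=\kappa^{2/3}\int_{x_0}^{x_1}\bigl(W(x)-W(x_0)\bigr)^{-1/2}dx.
\]
Let $-\zeta$ be the largest zero of $\Ai$ in the Dirichlet case
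($\zeta=2.338\ldots$), and of $\Ai'$ in the Neumann case
($\zeta=1.018\ldots$). We set
\begin{equation}\label{Lambda}
\Lambda(x_0,\sigma)=T+\mathbf 1_{\{x_0\le-\delta\}}\,
\sigma^{-1/3}\kappa^{-2/3}\exp\bigl(2S\sigma-\zeta J\sigma^{1/3}\bigr)
\end{equation}
for $\sigma\ge1$, and $\Lambda(x_0,\sigma)=1$ for $\sigma<1$.

\begin{theorem}\label{thmLE}
For each $X\ge1$ there is a constant $C$ with the following properties
for all $|x_0|\le X$. With $\Lambda=\Lambda(x_0,\sqrt{-\Delta_Y})$,
solutions of \eqref{bvp} with $F=F_1+F_2$ satisfy
\begin{equation}\label{main}
\sup_{t\ge0}E^{1/2}[u](t)+\|\Lambda^{-1/2}u\|_{LE^1}
\le C\Bigl(E^{1/2}[u](0)+\|F_1\|_{L^1L^2}+\|\Lambda^{1/2}F_2\|_{LE^*}\Bigr).
\end{equation}
Conversely, at every angular frequency $\sigma$ there is a nonzero finite
energy solution with $F=0$ and
\begin{equation}\label{mainlower}
\|u\|_{LE^1}^2\ge C^{-1}\Lambda(x_0,\sigma)E[u](0).
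\end{equation}
\end{theorem}

We record what this says in the three regimes.
\begin{itemize}
\item If $x_0>0$, the lossless estimate holds for both boundary conditions.
The best constant in $\|u\|^2_{LE^1}\lesssim E[u](0)$ is comparable to
$x_0^{1-m}$ when $m\ge2$, and to $\log(2+1/x_0)$ when $m=1$.
\item If $x_0=0$, the loss for free waves is exactly $\frac{m-1}{2(m+1)}$
angular derivatives when $m\ge2$, and the square root of a logarithm when
$m=1$. The same loss governs the whole window
$|x_0|\lesssim\sigma^{-1/(m+1)}$.
\item If $x_0<0$, the bound
$\|u\|^2_{LE^1}\lesssim E[e^{s\sqrt{-\Delta_Y}}u](0)$ holds for free waves
if and only if $s\ge S$.
\end{itemize}
For \eqref{model} with $m\ge2$, the upper bound at the single value
$x_0=0$ can also be obtained from \cite{BCMP} by reflection.

We turn to the rate of decay. Let $\mathcal H$ be the energy space for
the chosen boundary condition, with $\|(u,\partial_tu)\|_{\mathcal H}^2=2E[u]$,
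and let $B(u_0,u_1)=(iu_1,i\Delta_\g u_0)$ be the self-adjoint generator of
the wave group. As in \cite{DMST}, we consider
\[
\mathcal D_k(t)=\sup_{U}\frac{E_R^{1/2}[u](t)}
{\|U\|_{\mathcal H}+\|B^kU\|_{\mathcal H}},
\]
where $u$ is the free wave with data $U$, and $U$ ranges over the nonzero
smooth elements of $D(B^k)$ supported in $\{x<R\}$. For \eqref{model} with
Dirichlet conditions and $x_0<0$, it is shown in \cite{DMST} that
$\limsup_{t\to\infty}\mathcal D_k(t)\log^kt>0$. An upper bound of the same
order is expected there but is not proved.

\begin{theorem}\label{thmDecay}
Fix $x_0<0$, $R>x_0$, and an integer $k\ge1$. For either boundary condition,
\begin{equation}\label{limit}
\lim_{t\to\infty}\mathcal D_k(t)\log^kt
=\frac1{\sqrt2}\biggl(2\int_{x_0}^{x_1}
\Bigl(\frac{a(x_0)^2}{a(x)^2}-1\Bigr)^{1/2}dx\biggr)^k.
\end{equation}
More precisely, with $s=(\log t)/(2S)$ and $a_0=a(x_0)$,
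\begin{equation}\label{twoterm}
\mathcal D_k(t)=\frac1{\sqrt2}\Bigl(\frac s{a_0}
+\frac\zeta2\Bigl(\frac J{a_0S}+a_0\kappa^{2/3}\Bigr)s^{1/3}
+O(\log s)\Bigr)^{-k}.
\end{equation}
\end{theorem}

Thus the leading term is independent of $R$, of $Y$, and of the boundary
condition, while the second term distinguishes Dirichlet from Neumann.

Several ingredients are classical. The link between lifetimes and Agmon
distances is familiar from shape resonances \cite{HeSj}, and Airy zeros
are familiar from whispering gallery modes; see \cite{BDM}. Our use of the
one dimensional resolvent kernel is closest to that of Datchev and Jin
\cite{DJ}, who obtain lower bounds in terms of an Agmon distance for a
fixed radial potential. In the present problem we need matching upper and
lower bounds, and they must remain valid while two turning points and the
boundary coalesce. We pass from the resolvent to the wave equation by
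Kato's argument \cite{Kato}. For Theorem~\ref{thmDecay} we combine the
weighted energy identity of Dafermos and Rodnianski \cite{DR} with a time
dependent frequency splitting, in the manner of \cite{Mos}. The warped
product structure is essential to all of our arguments.

\section{Proof of Theorem~\ref{thmLE}: The optimal loss across the transition}

In this section, implicit constants are independent of $x_0\in[-X,X]$, of
$\sigma$, and of the time frequency $\tau$. As only $a|_{[-X,\infty)}$ is
relevant, we may assume that $a\to\infty$ as $x\to-\infty$. Fix
$L\ge\max(2X,x_\infty+1)$ with $a(L)>a(-X)$, and let $K=[x_0,L]$. By (A2),
$\frac x2V_0(x)\le\int_{x/2}^x(\beta'+\beta^2)\lesssim x^{-1}$ for large
$x$, so $|V_0|\lesssim\la x\ra^{-2}$ on $[-X,\infty)$.

Expand in an orthonormal basis of eigenfunctions on $Y$. By orthogonality
and Minkowski's inequality, $\|u\|_{LE^1}^2\le\sum\|u_j\|^2_{LE^1}$ and
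$\sum\|F_j\|^2\le\|F\|^2$ in both $L^1L^2$ and $LE^*$. It is therefore
enough to treat $u=a^{-n/2}v(t,x)e(\omega)$, where $e$ is a normalized
eigenfunction of frequency $\sigma$. After the same substitution in $F$,
\eqref{bvp} becomes
\[
(\partial_t^2+P)v=F,\qquad P=-\partial_x^2+V,\qquad V=\sigma^2W+V_0,
\]
with $v=0$ or $v_x=\beta v$ at $x_0$. From now on norms are taken with
respect to $dx$. The quadratic form of $P$ is
$\int|v'-\beta v|^2+\sigma^2W|v|^2$. With $\varrho=1+x-x_0\asymp a$,
integration by parts gives
$(n-1)\int\varrho^{n-2}|u|^2\le2\int\varrho^{n-1}|uu_x|$, and hence a Hardy
inequality that needs no boundary condition. Thus
\[
E[u]\asymp\|Dv\|_{L^2}^2,\qquad\|u\|_{LE^1}\asymp\|Dv\|_{LE},\qquad
Dv:=(v_t,v_x,\js\la x\ra^{-1}v).
\]
We also write $E[v]$ and $E_R[v]$ for $E[u]$ and $E_R[u]$.

The operator $P$ is nonnegative and injective, and $V$ is integrable. We
recall the standard spectral theory of such operators; see, e.g.,
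\cite[Chapter 4]{Yafaev}. For $\tau>0$ the equation $-f''+Vf=\tau^2f$ has
a solution with $(f,f')=c\tau^{-1/2}e^{i\tau x}(1,i\tau)+o(1)$ at infinity,
where $|c|=1$. We choose $c$ so that $\phi=\phi_\tau=\Im f$ satisfies the
boundary condition. Then
\begin{equation}\label{wronskian}
\Im(f'\bar f)=\phi'f-\phi f'=1,
\end{equation}
and $\cR(\tau)=(P-(\tau+i0)^2)^{-1}$ has the kernel
$\phi(\min(x,y))f(\max(x,y))$, which is continuous in $\tau$. Its
imaginary part is $\phi(x)\phi(y)$. The map
$w\mapsto\hat w(\tau)=\int w\phi_\tau\,dx$ is unitary onto
$L^2(\R_+,\frac2\pi\tau\,d\tau)$ and turns $P$ into multiplication by
$\tau^2$. We let $\|\cR(\tau)\|$ denote the norm from $L^2(K)$ to $L^2(K)$,
and we set
\[
\Gamma(\tau)=\tau^{-1}(\tau+\js)^2\|\phi_\tau\|^2_{L^2(K)}.
\]
For $x_0<0$ we also set
\[
A(\sigma)=S\sigma-\tfrac12\zeta J\sigma^{1/3},\qquad
\lambda(\sigma)=\bigl(\sigma^2W(x_0)+\zeta(\sigma^2\kappa)^{2/3}\bigr)^{1/2}.
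\]

\begin{proposition}\label{propRes}
With $\Lambda=\Lambda(x_0,\sigma)$, the following hold.
\begin{itemize}
\item[(a)] $(\tau+\js)\|\cR(\tau)\|+\Gamma(\tau)\lesssim\Lambda$ for all $\tau>0$.
\item[(b)] $\sup_{\tau>0}\Gamma(\tau)\gtrsim\Lambda$.
\item[(c)] For each fixed $x_0<0$ there is $C_*$ such that
$\Gamma(\tau)\le C_*\sigma$ whenever $\sigma\ge C_*$ and
$0<\tau\le\lambda(\sigma)-C_*$.
\end{itemize}
\end{proposition}

We postpone the proof and first deduce Theorem~\ref{thmLE}. To control
derivatives we use, on intervals $I$, the elementary inequality
\begin{equation}\label{interp}
\|w'\|_{L^2(I)}\lesssim\nu\|w\|_{L^2(I)}+\nu^{-1}\|w''\|_{L^2(I)},
\qquad \nu\gtrsim|I|^{-1}.
\end{equation}
A free wave has the form
$v=P^{-1/2}(e^{it\sqrt P}w_++e^{-it\sqrt P}w_-)$ with
$E[v]=\|w_+\|^2+\|w_-\|^2$. Plancherel's theorem in $t$, together with
\eqref{interp} for $\phi_\tau$, gives
\begin{equation}\label{kato}
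\int_\R\|Dv\|^2_{L^2(K)}\,dt\asymp
\int_0^\infty\Gamma(\tau)\bigl(|\hat w_+|^2+|\hat w_-|^2\bigr)\tau\,d\tau.
\end{equation}
To obtain \eqref{mainlower}, we concentrate $\hat w_\pm$ near a point
supplied by (b), and reverse time if necessary.

For \eqref{main} we need an exterior estimate. If $z_{tt}-z_{xx}+Vz=G$ on
$x>L-1$ and $z=0$ at $x=L-1$, then
\begin{equation}\label{ext}
\|Dz\|_{LE}\lesssim\|Dz(0)\|_{L^2}+\|G\|_{LE^*}.
\end{equation}
Indeed, we may take $z$ real and compactly supported at each time. With
the multiplier $h=x/(x+2^j)$, as in \cite{MS},
\[
Ghz_x=\partial_t(hz_tz_x)-\tfrac12\partial_x\bigl[h(z_t^2+z_x^2-Vz^2)\bigr]
+\tfrac12h'(z_t^2+z_x^2)-\tfrac12(hV)'z^2.
\]
The boundary contributes $\frac12hz_x^2\ge0$. Since $h'\le h/x$, (A2)
gives $-(hV)'\ge hV/(2x)$. Integrating, and using the energy inequality
and $V\gtrsim\sigma^2x^{-2}$, we find
\[
\|(z_t,z_x,\sigma x^{-1}z)\|_{LE}^2\lesssim\|Dz(0)\|_{L^2}^2+\|G\|_{LE^*}\|Dz\|_{LE}
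\]
on any finite time interval. Also $\|x^{-1}z\|_{LE}\lesssim\|z_x\|_{LE}$,
as $z=\int_{L-1}^xz_x$. This proves \eqref{ext}.

Let $\chi_0\ge0$ be smooth, with $\chi_0=0$ for $x\le L-1$ and $\chi_0=1$
for $x\ge L$. Applied to $\chi_0v$, \eqref{ext} yields
\begin{equation}\label{ext2}
\|Dv\|_{LE}\lesssim E^{1/2}[v](0)+\|F\|_{LE^*}+\|Dv\|_{L^2L^2(K)}.
\end{equation}
When $F=0$, \eqref{main} follows from \eqref{ext2}, \eqref{kato}, and (a).
Duhamel's formula then accounts for $F_1$.

It remains to consider zero data and $F\in LE^*$. Let $z$ be the exterior
solution with zero data and $G=\mathbf 1_{x>L}F$. Then $\tilde v=v-\chi_0z$
has zero data, and its forcing term
$\tilde F=\mathbf 1_KF+[\partial_x^2,\chi_0]z$ is supported in $K$ and obeys
$\|\tilde F\|_{L^2L^2}\lesssim\|F\|_{LE^*}$. By causality we may truncate
$\tilde F$ to a finite time interval, and then $D\tilde v\in L^2L^2(K)$ by
the case already treated. On $K$, the Fourier transform of $\tilde v$ in
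time is obtained from that of $\tilde F$ by applying $\cR(\tau)$, or its
conjugate for negative frequencies. So (a) and \eqref{interp} give
$\|D\tilde v\|_{L^2L^2(K)}\lesssim\Lambda\|\tilde F\|_{L^2L^2}$. By
\eqref{ext} and \eqref{ext2}, $\|Dv\|_{LE}\lesssim\Lambda\|F\|_{LE^*}$.
Finally, $E[v](t)\le\iint|Fv_t|\lesssim\Lambda\|F\|_{LE^*}^2$. This proves
Theorem~\ref{thmLE}.

\subsection{Proof of Proposition~\ref{propRes}: Low and high time frequencies}
We use
\[
\mathcal F=|f'|^2+(\tau^2-V)|f|^2,\qquad \mathcal F'=-V'|f|^2,\qquad
\mathcal F(\infty)=2\tau.
\]

\begin{lemma}\label{lemLow}
There is $c_0>0$ such that $\js^2\|\cR(\tau)\|+\Gamma(\tau)\lesssim1$ for
$0<\tau\le c_0\js$.
\end{lemma}

\begin{proof}
Write $h=|f|^2$. We claim that
\begin{equation}\label{impedance}
h(L)\ge(2\tau)^{-1},\qquad h'(L)\le0.
\end{equation}
If $V(L)=0$, then $V=0$ and $h=1/\tau$ on $[L,\infty)$. Otherwise
$V\ge c_1\js^2$ on $[L,L+c_1]$ for some $c_1>0$ independent of $\sigma$.
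Take $c_0^2<c_1$, and let $x_*\ge L+c_1$ be the first point beyond $L$ at
which $V=\tau^2$. Since $V'\le0$ on $[L,\infty)$, we have
$|f'(x_*)|^2=\mathcal F(x_*)\le2\tau$. On $[L,x_*]$,
\[
h''\ge2(V-\tau^2)h\ge0,\qquad(|f'|^2)'=(V-\tau^2)h'.
\]
If $y$ minimizes $h$ on this interval, then either $y=x_*$ or $h'\ge0$ on
$[y,x_*]$. In both cases $|f'(y)|^2\le2\tau$, so that
$h\ge h(y)\ge(2\tau)^{-1}$ by \eqref{wronskian}. If $h'(L)$ were positive,
we would get $h'(x)\ge\tau^{-1}\int_L^x(V-\tau^2)$ and then
\[
2\tau\ge|f'(x_*)|^2\ge\frac1{2\tau}\Bigl(\int_L^{x_*}(V-\tau^2)\,dx\Bigr)^2.
\]
This implies $c_1(c_1-c_0^2)\js^2\le2c_0\js$, which is false for small
$c_0$. So \eqref{impedance} holds.

Let $F\in L^2(K)$ and $w=\cR(\tau)F$. Then $w=f\int\phi F$ for $x\ge L$,
whence $\Re(w'\bar w)(L)\le0$. Integration by parts gives
\[
\int_K|w'-\beta w|^2+(\sigma^2W-\tau^2)|w|^2\,dx+\beta(L)|w(L)|^2
\le\Re\int_KF\bar w\,dx.
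\]
As $\beta(L)>0$, the left side is
$\gtrsim\|w'\|^2_{L^2(K)}+\js^2\|w\|_{L^2(K)}^2$ if $c_0$ is small. This
bounds $\|\cR(\tau)\|$ and shows that $|w(L)|\lesssim\js^{-1}\|F\|$. By
\eqref{impedance}, $|\int\phi F|^2\lesssim\tau\js^{-2}\|F\|^2$, which is the
bound on $\Gamma$.
\end{proof}

Henceforth $\tau\ge c_0\js$. Then $\Gamma(\tau)\lesssim\tau\|\cR(\tau)\|$,
so for the upper bounds it suffices to estimate the resolvent. We note that
\begin{equation}\label{HS}
\|\cR(\tau)\|\le\|f\|^2_{L^2(K)}.
\end{equation}
Where $|V|\le\tau^2/2$ we have $|\mathcal F'|\le2\tau^{-2}|V'|\mathcal F$,
and moreover $\int_{-X}^\infty|V'|\lesssim\js^2$. Hence
\begin{equation}\label{far}
\tau|f|^2+\tau^{-1}|f'|^2\lesssim1
\end{equation}
on any half line in $[-X,\infty)$ on which $|V|\le\tau^2/2$. For a large
$C_0$, this covers $K$ when $\tau\ge C_0\js$. It always covers $[L',\infty)$
for a fixed $L'>L$. If $\sigma$ and $\tau$ are both bounded, Gronwall's
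inequality extends \eqref{far} from there to $K$. In these cases (a) follows
from \eqref{HS}. Furthermore, \eqref{wronskian} and \eqref{far} give
$\tau\phi^2+\tau^{-1}(\phi')^2\gtrsim1$ on $K$, so $\Gamma\gtrsim1$ by
\eqref{interp}. This is (b) for bounded $\sigma$.

We may now assume that $\sigma$ is large and $c_0\js\le\tau\le C_0\js$. We
adjust $c_0$ and $C_0$ so that this range contains all $\tau$ with
$W(-X)\le\tau^2/\sigma^2\le W(0)$. We also take $L'$ so large that
$\sigma^2W\le\tau^2/2$ for $|x|\ge L'-1$, and put $K'=[x_0,L']$.

\subsection{Proof of Proposition~\ref{propRes}: Uniform turning point estimates}
Let $q=\sigma^2W-\tau^2$. If $q(0)>0$, let $b_-<0<b$ be the zeros of $q$.
Otherwise let $b_-=b=0$. Define
\[
\gamma(x)=\dist(x,\{b_-,b\}),\qquad
\ell=\bigl(\sigma^2\max(b,\delta)^{2m-1}\bigr)^{-1/3}\le\delta,
\]
\[
\xi=|q|^{1/2},\qquad p=\xi+\ell^{-1},\qquad
\rho(x)=\int_x^\infty q_+^{1/2}\,dy.
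\]
By (A1), $W(0)-W(x)=y(x)^{2m}$ for a smooth $y$ with $y(0)=0$ and $y'>0$.
It follows that $|b_-|\asymp b$ and that, on $[-L',L']$,
\begin{equation}\label{q}
|q|\gtrsim\sigma^2(|x|+b)^{2m-1}\gamma,\qquad
|q^{(j)}|\lesssim\sigma^2|x|^{2m-j}\quad(j=1,2).
\end{equation}
The first bound is two sided if $q(0)\ge0$.

\begin{lemma}\label{lemWKB}
On $K'$ we have $p|f|^2+p^{-1}|f'|^2\lesssim e^{2\rho}$. Moreover,
\begin{equation}\label{dwell}
\int_{K'}p^{-1}\,dx\lesssim T/\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cN=p|f|^2+p^{-1}|f'|^2$. By \eqref{far}, $\cN(L')\lesssim1$. We
propagate this to the left across the components of $\{\gamma\le\ell\}$ and
$\{\gamma\ge\ell\}$, of which there are at most five.

On $\{\gamma\le\ell\}$ we have $V-\tau^2=-\theta^2+O(\ell^{-2})$ and
$p\asymp\theta+\ell^{-1}$, where $\theta=(-q(0))_+^{1/2}$. So the logarithmic
derivative of $|f'|^2+(\theta^2+\ell^{-2})|f|^2$ is $O(\ell^{-1})$, and $\cN$
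changes by a bounded factor across each component.

On $\{\gamma\ge\ell\}$ we have $|x|+b\gtrsim\max(b,\delta,\gamma)$, and
\eqref{q} gives
\[
\xi^2\gtrsim\ell^{-3}\gamma,\qquad p\asymp\xi,\qquad
|\xi^{(j)}|\lesssim\gamma^{-j}\xi\quad(j=1,2).
\]
We make the Liouville transformation \cite[Chapter 6]{Olver}. If
$w''=(q+V_0)w$, $w=\xi^{-1/2}\psi(s)$, and $ds=-\xi\,dx$, then
\begin{equation}\label{LG}
\psi_{ss}=(\operatorname{sgn}q+\varepsilon)\psi,\qquad
\varepsilon=\xi^{-2}V_0-\xi^{-3/2}(\xi^{-1/2})''.
\end{equation}
Since $\gamma$ is bounded,
$\xi|\varepsilon|\lesssim\xi^{-1}\gamma^{-2}\lesssim\ell^{3/2}\gamma^{-5/2}$.
Therefore
\begin{equation}\label{LGerror}
\int_{\{\gamma\ge Z\ell\}}|\varepsilon|\,|ds|\lesssim Z^{-3/2},\qquad Z\ge1.
\end{equation}
For $w=f$ we have $\cN\asymp|\psi|^2+|\psi_s|^2$, because
$|\xi'|\lesssim\xi^2$. The logarithmic $s$-derivative of
$|\psi|^2+|\psi_s|^2$ is at most $1+\operatorname{sgn}q+|\varepsilon|$. This
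proves the first assertion.

For \eqref{dwell}, let $r'=\max(r,b)$. Where $|x|\ge Cr'$, with $C$ large,
we have $p\gtrsim\sigma|x|^m$, and this region contributes $O(T/\sigma)$.
Consider the rest of $K'$. If $r'=\delta$, we use $p\ge\delta^{-1}$ and get
$O(\delta^2)=O(\delta^{1-m}/\sigma)$. If $r'>\delta$, then $r'$ is $x_0$ or
$b$, so $|x|+b\asymp r'$ there. Thus $p\gtrsim\sigma(r')^{m-1/2}\gamma^{1/2}$,
and we get $O((r')^{1-m}/\sigma)$. Both are $O(T/\sigma)$.
\end{proof}

The next lemma removes the exponential factor when $\tau^2$ lies below the
spectrum of the interior problem. Quadratic forms on intervals starting at
$x_0$ are taken on $H^1$, with $w(x_0)=0$ imposed in the Dirichlet case.

\begin{lemma}\label{lemGlue}
Suppose that $x_0<b$, $\mu>0$, and, for all $w$,
\[
Q(w):=\int_{x_0}^b|w'|^2+(V-\tau^2)|w|^2\,dx+\beta(x_0)|w(x_0)|^2
\ge\mu\|w\|^2_{L^2(x_0,b)}.
\]
Then $\|\cR(\tau)\|\lesssim T/\sigma+\mu^{-1}$.
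\end{lemma}

\begin{proof}
Lemma~\ref{lemWKB} gives $|ff'|(b)\lesssim1$ and
$\|f\|^2_{L^2(b,L')}\lesssim T/\sigma$. As $Q(\phi)=\phi(b)\phi'(b)$, we have
$\|\phi\|^2_{L^2(x_0,b)}\lesssim\mu^{-1}$. So the part of the kernel of
$\cR(\tau)$ in $\{\max(x,y)>b\}$ has Hilbert--Schmidt norm
\[
\lesssim\|\phi\|_{L^2(K')}\|f\|_{L^2(b,L')}\lesssim T/\sigma+\mu^{-1}.
\]
For the other part, let $F$ be supported in $[x_0,b]$ and $w=\cR(\tau)F$.
With norms in $L^2(x_0,b)$,
\[
\mu\|w\|^2\le Q(w)=\Re\int F\bar w+\Re(f'\bar f)(b)\Bigl|\int\phi F\Bigr|^2
\lesssim\|F\|\|w\|+\mu^{-1}\|F\|^2.
\]
Hence $\|w\|\lesssim\mu^{-1}\|F\|$.
\end{proof}

To check its hypothesis, we note that if $b>\delta$ and
$b_-\le x'\le b-\ell$, then
\begin{equation}\label{barrier}
\int_{x'}^b|w'|^2+(V-\tau^2)|w|^2\,dx\gtrsim
\ell^{-2}\|w\|^2_{L^2(x',b)}+\ell^{-1}|w(x')|^2,\qquad w\in H^1.
\end{equation}
Indeed, $q\ge0$ on $[x',b]$, and $q\gtrsim\ell^{-2}$ off a subset of measure
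at most $\ell/2$. Divide $[x',b]$ into intervals of length between $\ell$
and $2\ell$, and apply the Poincar\'e and trace inequalities on each. The
term with $V_0$ is absorbed, as $\ell$ is small.

We now examine the well that is present when $x_0<0$. Put
\[
N=\sigma|x_0|^{m+1},\qquad\ell_0=(\sigma^2\kappa)^{-1/3},\qquad
g=\sigma^2(W-W(x_0)),
\]
and write $\tau^2=\sigma^2W(x_0)+z\ell_0^{-2}$, so that $q=g-z\ell_0^{-2}$.
We have $\kappa\asymp|x_0|^{2m-1}$ and $x_1\asymp|x_0|$, and \eqref{q} gives
\begin{equation}\label{g}
g\asymp\ell_0^{-3}\dist(x,\{x_0,x_1\})\quad\text{on }[x_0,x_1].
\end{equation}
Consequently
\begin{equation}\label{scales}
\ell_0\asymp|x_0|N^{-2/3},\qquad S\sigma\asymp N,\qquad J\sigma^{1/3}\asymp N^{1/3}.
\end{equation}
The second term of \eqref{Lambda} is present when $N\ge1$ and equals
$\sigma\ell_0^2e^{2A}$, where $A=A(\sigma)$. If $N$ is bounded, this term
is $O(\delta^{1-m})$, and so $\Lambda\asymp T$.

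\begin{lemma}\label{lemWell}
Let $N$ be sufficiently large.
\begin{itemize}
\item[(i)] If $0\le z\le\zeta+1$, then $b_-=x_0+O(\ell_0)$,
$b=x_1+O(\ell_0)$, $\ell\asymp\ell_0$, and
\[
\rho(x_0)=A+\tfrac12(\zeta-z)J\sigma^{1/3}+O(1).
\]
\item[(ii)] Let $x_2\in[0,x_1]$ satisfy $g(x_2)\ge(\zeta+1)\ell_0^{-2}$.
Consider $-\partial_x^2+V$ on $(x_0,x_2)$, with the given condition at $x_0$
and with $w=0$ or $w'=0$ at $x_2$. Its lowest eigenvalue is
$\sigma^2W(x_0)+(\zeta+O(N^{-1/3}))\ell_0^{-2}$, uniformly in $x_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first three claims in (i) follow from \eqref{g}. For the last, let
$\alpha=z\ell_0^{-2}$ and observe that
\[
\bigl|(g-\alpha)_+^{1/2}-g^{1/2}+\tfrac12\alpha g^{-1/2}\bigr|
\lesssim\min(\alpha g^{-1/2},\alpha^2g^{-3/2}).
\]
By \eqref{g}, the right side has bounded integral over $[x_0,x_1]$. Also
$\int g^{1/2}=S\sigma$ and $\alpha\int g^{-1/2}=zJ\sigma^{1/3}$.

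For (ii), subtract $\sigma^2W(x_0)$ and rescale by $x=x_0+\ell_0\eta$. The
form becomes
\[
\int|w'|^2+\widetilde V|w|^2\,d\eta+\ell_0\beta(x_0)|w(0)|^2,\qquad
\widetilde V=\ell_0^2(g+V_0).
\]
Since $|W''|\lesssim\kappa/|x_0|$ on $[x_0,0]$, Taylor's formula and
\eqref{scales} show that $\widetilde V=\eta+O(N^{-1/3})$ for
$\eta\le2N^{1/6}$. As $g$ first increases and then decreases,
$\widetilde V\ge\zeta$ on the part of the interval where $\eta\ge N^{1/6}$.

The Airy form $\int_0^\infty|w'|^2+\eta|w|^2\,d\eta$ controls $|w(0)|^2$, and
its lowest eigenvalue is $\zeta$, with eigenfunction $\Ai(\eta-\zeta)$. Take
$\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $\eta\le N^{1/6}$, $\chi_1=0$ for
$\eta\ge2N^{1/6}$, and $|\chi_j'|\lesssim N^{-1/6}$. The identity
\[
|w'|^2=|(\chi_1w)'|^2+|(\chi_2w)'|^2-\bigl((\chi_1')^2+(\chi_2')^2\bigr)|w|^2
\]
and the bound $\ell_0\beta(x_0)=O(N^{-2/3})$ give the lower bound
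$\zeta-O(N^{-1/3})$. The test function $\chi_1(\eta)\Ai(\eta-\zeta)$ gives the
upper bound.
\end{proof}

\subsection{Proof of Proposition~\ref{propRes}: The upper bounds}
Let $N_0$ be a large constant. We show that
$\sigma\|\cR(\tau)\|\lesssim\Lambda$ in three cases, which are exhaustive.

\emph{Case 1: $b\le\delta$; or $x_0\ge b-\ell$; or $x_0<b_-$ and $N\le N_0$.}
In each instance $\rho(x_0)\lesssim1$. So \eqref{HS} and Lemma~\ref{lemWKB}
give $\|\cR(\tau)\|\lesssim T/\sigma$.

\emph{Case 2: $b>\delta$ and $b_-\le x_0<b-\ell$.} By \eqref{barrier},
Lemma~\ref{lemGlue} applies with $\mu\asymp\ell^{-2}$. Since
$p\asymp\ell^{-1}$ on $[b,b+\ell]\subset K'$, \eqref{dwell} shows that
$\ell^2\lesssim T/\sigma$. Again $\|\cR(\tau)\|\lesssim T/\sigma$.

\emph{Case 3: $b>\delta$, $x_0<b_-$, and $N>N_0$.} Now $z>0$ and
$A\asymp N$. Let $C_1$ be a large constant.

Suppose first that $z\le\zeta-C_1N^{-1/3}$. Split the form $Q$ at $x=0$. Use
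Lemma~\ref{lemWell}(ii) with $x_2=0$ on the left, and \eqref{barrier} on the
right. This permits $\mu\asymp N^{-1/3}\ell_0^{-2}$ in Lemma~\ref{lemGlue}, so
\begin{equation}\label{below}
\sigma\|\cR(\tau)\|\lesssim T+\sigma\ell_0^2N^{1/3}\lesssim\Lambda.
\end{equation}

For larger $z$ we use \eqref{HS}. As $\|f\|^2_{L^2(b,L')}\lesssim T/\sigma$,
it suffices by Lemma~\ref{lemWKB} to show that
\begin{equation}\label{wellmass}
\ell\int_{x_0}^be^{2\rho}\,dx\lesssim\ell_0^2e^{2A}.
\end{equation}
If $\zeta-C_1N^{-1/3}\le z\le\zeta+1$, then $\rho(x_0)\le A+O(1)$ by
Lemma~\ref{lemWell}(i) and \eqref{scales}. On $[x_0,b]$ we have
$q\gtrsim\ell_0^{-2}$ off a set of measure $O(\ell_0)$. Therefore
$\rho(x)\le A-c(x-x_0)/\ell_0+O(1)$ there, and \eqref{wellmass} follows. If
$z\ge\zeta+1$, then $\rho(x_0)\le A-cN^{1/3}+O(1)$, because $\rho(x_0)$
decreases with $z$. Since $\ell(b-x_0)\lesssim x_0^2\asymp N^{4/3}\ell_0^2$, we
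again have \eqref{wellmass}. This proves (a).

If $x_0<0$ is fixed, then $N^{-1/3}\ell_0^{-2}\asymp\sigma$. So for large
$C_*$, the condition $\tau\le\lambda(\sigma)-C_*$ implies
$z\le\zeta-C_1N^{-1/3}$. For large $\sigma$, such a $\tau$ is covered by
Lemma~\ref{lemLow}, by Case 2, or by the first inequality in \eqref{below}.
As $T\lesssim\sigma$, this proves (c).

\subsection{Proof of Proposition~\ref{propRes}: The lower bound}\label{secLower}
We treat the two terms of \eqref{Lambda} separately. First take
$\tau^2=\sigma^2W(0)$, for which $\rho=0$ and $p\asymp\sigma(|x|+\delta)^m$.
Lemma~\ref{lemWKB} and \eqref{wronskian} give
$\phi^2+p^{-2}(\phi')^2\gtrsim p^{-1}$. On an interval
$I=[\varrho,2\varrho]$ with $r\le\varrho\le L/2$, we have
$p\asymp\sigma\varrho^m\ge|I|^{-1}$ and $|\phi''|\lesssim p^2|\phi|$. So
\eqref{interp} yields $\sigma\|\phi\|^2_{L^2(I)}\gtrsim\varrho^{1-m}$. Summing
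over $\varrho=2^jr$, $j\ge0$, we obtain $\Gamma(\tau)\gtrsim T$.

It remains to consider $x_0<0$ with $N$ large. Let $x_2=x_1-Z\ell_0$, where
$Z$ is a large constant chosen below and $N$ is large depending on $Z$. By
\eqref{g}, Lemma~\ref{lemWell}(ii) applies. Let $\tau_*^2$ be the lowest
eigenvalue on $(x_0,x_2)$ with the Dirichlet condition at $x_2$, and take
$\tau=\tau_*$. Then $\phi_*=\phi_{\tau_*}$ is a corresponding eigenfunction, and
\begin{equation}\label{star}
\phi_*(x_2)=0,\qquad z=\zeta+O(N^{-1/3}),\qquad\rho(x_0)=A+O(1).
\end{equation}
On $[x_0+Z\ell_0,x_2]$ we have $q>0$ and $\gamma\ge Z\ell_0/2$ if $Z$ is
large. By \eqref{LGerror}, we may fix $Z$ so that
$\int|\varepsilon|\,|ds|\le1/10$ over this interval. Constants may now depend
on $Z$.

We have $\rho(x_2)\lesssim1$ and $p(x_2)\asymp\ell_0^{-1}$, while
$|\phi_*'(x_2)f(x_2)|=1$ by \eqref{wronskian}. So Lemma~\ref{lemWKB} gives
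\begin{equation}\label{slope}
|\phi_*'(x_2)|\asymp\ell_0^{-1/2}.
\end{equation}
Write $\phi_*=\xi^{-1/2}\psi(s)$ with $s=\int_x^{x_2}\xi$. Then $\psi(0)=0$,
$|\psi_s(0)|\asymp1$, and by \eqref{LG},
\[
\psi(s)=\psi_s(0)\sinh s+\int_0^s\sinh(s-s')\varepsilon(s')\psi(s')\,ds'.
\]
This gives first $|\psi(s)|\le|\psi_s(0)|e^s$, and then
$|\psi(s)|\ge|\psi_s(0)|(\sinh s-e^s/20)\gtrsim e^s$ for $s\ge1$. On
$[x_0+Z\ell_0,x_0+2Z\ell_0]$ we have $\xi\asymp\ell_0^{-1}$, and
$s=A+O(1)$ by \eqref{star}. We conclude that
\begin{equation}\label{mass}
\|\phi_*\|^2_{L^2(x_0,x_2)}\gtrsim\ell_0^2e^{2A}.
\end{equation}
Thus $\Gamma(\tau_*)\gtrsim\sigma\ell_0^2e^{2A}$, which completes the proof
of (b). \qed

\section{Proof of Theorem~\ref{thmDecay}: The exact rate of logarithmic decay}

We now fix $x_0<0$, $R$, and $k$, and allow constants to depend on them. We
take $X\ge|x_0|$ and $L\ge R$. Two propositions locate the time at which
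angular frequency $\sigma$ leaves the well. The first turns an integrated
bound into a bound at each time.

\begin{proposition}\label{propRp}
Uniformly in $\sigma$ and $t>0$, solutions of $(\partial_t^2+P)v=0$ satisfy
\[
tE_R[v](t)\lesssim\|\la x\ra^{1/2}Dv(0)\|^2_{L^2}
+\int_0^\infty\|Dv(t')\|^2_{L^2(K)}\,dt'.
\]
\end{proposition}

The second provides a state that survives for a time of nearly $e^{2A}$.
Estimating a quasimode error in $L^1L^2$ would only reach a time of about
$e^A$, and would miss \eqref{limit} by a factor of $2^k$. We therefore estimate
the spectral density of the state.

\begin{proposition}\label{propQuasi}
For large $\sigma$ there are $\tau_*=\lambda(\sigma)+O(1)$, $x_2\in(0,x_1)$,
and a real $w\in H^1(x_0,\infty)$ supported in $[x_0,x_2]$ with the following
properties. It satisfies the boundary condition at $x_0$, it solves
$Pw=\tau_*^2w$ on $(x_0,x_2)$, and
\begin{equation}\label{quasi}
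\tau_*\|w\|_{L^2}\gtrsim e^{A(\sigma)},\qquad
\tau|\hat w(\tau)|^2\lesssim\frac{\sigma^4}{(\tau^2-\tau_*^2)^2}\quad(\tau>0).
\end{equation}
For each $\epsilon>0$ there is $c>0$ such that every derivative of $w$ of
fixed order $j\ge0$ is $O(e^{-c\sigma}\|w\|_{L^2})$ on $[x_0+\epsilon,x_2)$.
\end{proposition}

Assuming these for the moment, we prove the theorem. For large $t$, let
$\sigma_t$ be the positive solution of $2A(\sigma_t)=\log t$. With
$s=(\log t)/(2S)$,
\[
\sigma_t=s+\frac{\zeta J}{2S}s^{1/3}+O(s^{-1/3}),\qquad
\lambda(\sigma)=\frac\sigma{a_0}+\frac\zeta2a_0\kappa^{2/3}\sigma^{1/3}+O(\sigma^{-1/3}).
\]
So \eqref{twoterm}, and with it \eqref{limit}, will follow from
\begin{equation}\label{goal}
\mathcal D_k(t)=2^{-1/2}\bigl(\lambda(\sigma_t)+O(\log\sigma_t)\bigr)^{-k}.
\end{equation}
Let $\sigma_\pm=\sigma_t\pm C_2\log\sigma_t$, with $C_2$ a large constant. We
note that $A'(\sigma)\ge S/2$ and $\lambda'(\sigma)\asymp1$ for large $\sigma$.

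For the upper bound, put $\lambda_-=\lambda(\sigma_-)-C_*-1$. We claim that
if $U$ is supported in $\{x\le R\}$ and has a single angular frequency
$\sigma$, then for large $t$, uniformly in $\sigma$,
\begin{equation}\label{mode}
E_R^{1/2}[v](t)\le2^{-1/2}\lambda_-^{-k}\|B^kU\|_{\mathcal H}
+\sigma_t^{-k-1}\|U\|_{\mathcal H}.
\end{equation}
Taking the $\ell^2$ norm over the modes then gives
$\mathcal D_k(t)\le2^{-1/2}\lambda_-^{-k}$, as required.

If $\sigma\le\sigma_-$, then
$\Lambda\lesssim\sigma_t+e^{2A(\sigma_-)}\lesssim t\sigma_t^{-SC_2}$.
Proposition~\ref{propRp} and Theorem~\ref{thmLE} give
$E_R[v](t)\lesssim t^{-1}\Lambda E[v]$, so \eqref{mode} holds if $C_2$ is large.

Next, the support condition and the formula for the quadratic form of $P$
imply that $\|BU\|_{\mathcal H}\ge c\sigma\|U\|_{\mathcal H}$. By the spectral
theorem and H\"older's inequality,
$\|B^kU\|_{\mathcal H}\ge(c\sigma)^k\|U\|_{\mathcal H}$. So \eqref{mode} follows
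from conservation of energy when $c\sigma\ge\lambda_-$.

In the remaining range, $\sigma_-\le\sigma\lesssim\sigma_t$. Let
$\Psi:\R\to[0,1]$ be smooth and even, equal to $1$ for $|\tau|\le\lambda_-$ and
to $0$ for $|\tau|\ge\lambda_-+1$, with uniformly bounded derivatives. Then
\[
v^\flat:=\Psi(\sqrt P)v=\int\check\Psi(t')v(\cdot+t')\,dt',\qquad
|\check\Psi(t')|\lesssim\sigma_t\la t'\ra^{-2}.
\]
Finite speed of propagation gives
$\|\la x\ra^{1/2}Dv(t')\|_{L^2}\lesssim\la t'\ra^{1/2}E^{1/2}[v]$, and thus
$\|\la x\ra^{1/2}Dv^\flat(0)\|^2_{L^2}\lesssim\sigma_t^2E[v]$. By \eqref{kato} and
Proposition~\ref{propRes}(c), $\|Dv^\flat\|^2_{L^2L^2(K)}\lesssim\sigma_tE[v]$.
So Proposition~\ref{propRp} yields $E_R[v^\flat](t)\lesssim t^{-1}\sigma_t^2E[v]$,
where $t\ge e^{S\sigma_t}$. On the other hand,
$E^{1/2}[v-v^\flat]\le2^{-1/2}\lambda_-^{-k}\|B^kU\|_{\mathcal H}$ by the spectral
theorem. This proves \eqref{mode}.

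For the lower bound, recall that the number of angular frequencies below
$\nu$, with multiplicity, is $c_Y\nu^n+O(\nu^{n-1})$ with $c_Y>0$ \cite{Hor}.
Their gaps are therefore bounded, and we may choose one with
$\sigma=\sigma_++O(1)$. If $C_2$ is large, then
$e^{A(\sigma)}\ge\sigma^3t^{1/2}$. Let $w$ be as in Proposition~\ref{propQuasi}.
The standing wave $\cos(t\tau_*)w$ has energy $\frac12\tau_*^2\|w\|^2$. By
\eqref{quasi},
\begin{align*}
E\bigl[\cos(t\sqrt P)w-\cos(t\tau_*)w\bigr](t)
&\lesssim\int_0^\infty\Bigl(\tau^2\min\bigl(1,t^2(\tau-\tau_*)^2\bigr)
+(\tau-\tau_*)^2\Bigr)|\hat w|^2\tau\,d\tau\\
&\lesssim\sigma^4\int_0^\infty\min\bigl((\tau-\tau_*)^{-2},t^2\bigr)
+(\tau+\tau_*)^{-2}\,d\tau\\
&\lesssim\sigma^4t\lesssim\sigma^{-2}\tau_*^2\|w\|^2.
\end{align*}
Fix a smooth $\chi$ that equals $1$ near $x_0$ and is supported in
$\{x<\min(R,0)\}$. Let $U$ be the data corresponding to $(\chi w,0)$, and let
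$v=\cos(t\sqrt P)\chi w$. Then $U$ is smooth and lies in the domain of every
power of $B$. The last assertion of Proposition~\ref{propQuasi} gives
\[
\|(1-\chi)w\|_{H^1}+\|(P^j-\tau_*^{2j})\chi w\|_{L^2}
\lesssim e^{-c\sigma}\|w\|,\qquad1\le j\le k+1.
\]
Since $\|B^jU\|^2_{\mathcal H}=\la P^{j+1}\chi w,\chi w\ra$, and since the wave
group preserves energy, we obtain
\begin{align*}
\|U\|_{\mathcal H}+\|B^kU\|_{\mathcal H}
&=(1+\tau_*^k)\tau_*\|w\|\bigl(1+O(e^{-c\sigma})\bigr),\\
E_R^{1/2}[v](t)&\ge2^{-1/2}\tau_*\|w\|\bigl(1-O(\sigma^{-1})\bigr).
\end{align*}
Thus $\mathcal D_k(t)\ge2^{-1/2}(\tau_*+O(1))^{-k}$. As
$\tau_*=\lambda(\sigma_t)+O(\log\sigma_t)$, this proves \eqref{goal} and
Theorem~\ref{thmDecay}.

\subsection{Proof of Proposition~\ref{propRp}}
We follow the method of \cite{DR}. By Theorem~\ref{thmLE} and approximation,
we may assume that $v$ is real and smooth, with compactly supported data. Let
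$\partial_\pm=\partial_t\pm\partial_x$. For any weight $h(x)$,
\[
\partial_-\bigl(h(\partial_+v)^2\bigr)+\partial_+\bigl(hVv^2\bigr)
+h'(\partial_+v)^2-(hV)'v^2=0.
\]
Take $h=x\chi_0$, with $\chi_0$ as in \eqref{ext2}. For $x\ge L$ we have
$h'=1$ and, by (A2), $-(hV)'\ge V/2$. If $\mathcal E$ denotes the right side
of the asserted estimate, then integration gives
\begin{equation}\label{rp}
\int_0^\infty\int_L^\infty(\partial_+v)^2+Vv^2\,dx\,dt\lesssim\mathcal E.
\end{equation}
Now let
\[
\Phi(t)=E_L[v](t)+\tfrac12\beta(L)v(t,L)^2
+\tfrac12\int_L^\infty\bigl((\partial_+v)^2+Vv^2\bigr)(t+x-L,x)\,dx.
\]
All three terms are nonnegative, and the sum of the first two has derivative
$(v_tv_x)(t,L)$. Integrate the identity
$\frac12\partial_t(v_t^2+v_x^2+Vv^2)=\partial_x(v_tv_x)$ over
\[
\{x\ge L,\ t_1\le t-x+L\le t_2,\ t\le t_3\},
\]
discard the nonnegative flux through $t=t_3$, and let $t_3\to\infty$. This
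shows that the third term of $\Phi$ increases by at most
$-\int_{t_1}^{t_2}(v_tv_x)(t,L)\,dt$ between $t_1$ and $t_2$. So $\Phi$ is
nonincreasing, and by \eqref{rp} and the trace inequality,
\[
tE_R[v](t)\le t\Phi(t)\le\int_0^\infty\Phi(t')\,dt'\lesssim\mathcal E. \qed
\]

\subsection{Proof of Proposition~\ref{propQuasi}}
Take $x_2$, $\tau_*$, and $\phi_*$ from Section~\ref{secLower}, and let
$w=\mathbf 1_{[x_0,x_2]}\phi_*$. Now $N\asymp\sigma$ and
$\ell_0\asymp\sigma^{-2/3}$. So \eqref{star} gives
$\tau_*^2=\lambda(\sigma)^2+O(\sigma)$, and \eqref{mass} gives the first bound
in \eqref{quasi}. For $\tau=\tau_*$ and $x\ge x_0+\epsilon$ we have
$\rho(x)\le A-c\sigma$. The last assertion of the proposition then follows
from Lemma~\ref{lemWKB}, \eqref{mass}, and the equation for $\phi_*$.

Green's formula shows that
\[
(\tau^2-\tau_*^2)\hat w(\tau)=\phi_*'(x_2)\phi_\tau(x_2),
\]
and $\phi_*'(x_2)^2\lesssim\sigma$ by \eqref{slope}. It remains to check that
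$\tau\phi_\tau(x_2)^2\lesssim\sigma^3$ for all $\tau>0$. If
$\tau^2\le\sigma^2W(x_0)$, then $\tau\le\lambda(\sigma)-C_*$, and
Proposition~\ref{propRes}(c) together with \eqref{interp} gives
\[
\tau\phi_\tau(x_2)^2\lesssim\tau\|\phi_\tau\|^2_{H^1(K)}
\lesssim\tau^2\Gamma(\tau)\lesssim\sigma^3.
\]
If $\sigma^2W(x_0)\le\tau^2\le C_0^2\js^2$, then
$\rho(x_2)\le\int_{x_2}^{x_1}g^{1/2}\lesssim1$, and Lemma~\ref{lemWKB} gives
$\tau\phi_\tau(x_2)^2\lesssim\tau\ell\lesssim\sigma$. For $\tau\ge C_0\js$ we use
\eqref{far}. \qed

\end{document}
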